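\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bb}{\mathfrak{B}}
\newcommand{\BS}{\mathfrak{S}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}

\title[An elementary proof of orthogonal Schur--Weyl duality]
{An elementary proof of Schur--Weyl duality for orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Doty and Hu that, over an infinite
field of characteristic different from $2$, the orthogonal group and the
Brauer algebra span each other's centralizers on $n$-tensor space. The proof
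uses determinant identities and leading terms in an orthonormal basis. It
needs no tilting modules, no canonical bases and no comparison with
characteristic zero. It also yields a basis of the annihilator of tensor space
in the Brauer algebra.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m,n$, an infinite field $K$, and a $K$-vector space $V$
of dimension $m$. We write $[i]=\{1,\dots,i\}$. Classical Schur--Weyl duality
asserts that the operators on $V^{\otimes n}$ coming from $GL(V)$ and those
coming from the symmetric group $\BS_n$ span two algebras, each of which is the
centralizer of the other. This paper concerns the analogue for orthogonal
groups, in which the Brauer algebra takes the place of $K\BS_n$.

Suppose from now on that $\operatorname{char}K\neq2$ and that $V$ carries a
non-degenerate symmetric bilinear form $(\,,)$. Let $O(V)$ be the group of
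isometries of the form, and $GO(V)$ the group of linear maps which multiply it
by a nonzero scalar. The diagonal action gives a homomorphism
\[
\psi:KGO(V)\longrightarrow\End_K\bigl(V^{\otimes n}\bigr).
\]

The Brauer algebra $\bb_n(m)$ over $K$ has a basis of Brauer $n$-diagrams.
These are the perfect matchings of $2n$ vertices, with $1,\dots,n$ in the top
row and $n+1,\dots,2n$ in the bottom row. Diagrams are multiplied by
concatenation, and each closed loop is replaced by the factor $m$. Extend
$(\,,)$ to $V^{\otimes n}$ factor by factor. Brauer \cite{B} defined a right
action of $\bb_n(m)$ on $V^{\otimes n}$, in which a diagram $D$ acts by the rule
\begin{equation}\label{action}
\bigl((y_1\otimes\cdots\otimes y_n)D,\;y_{n+1}\otimes\cdots\otimes y_{2n}\bigr)
=\prod_{\{a,b\}\in D}(y_a,y_b).
\end{equation}
We denote the resulting homomorphism by
\[
\varphi:\bb_n(m)^{\mathrm{op}}\longrightarrow\End_K\bigl(V^{\otimes n}\bigr).
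\]
The algebra is generated by $\BS_n$, which permutes the tensor factors, and (if
$n\geq2$) one further diagram $e_1$. The latter contracts the first two factors
and inserts the tensor $\sum_kv_k\otimes v_k^*$, where $(v_k)$ and $(v_k^*)$
are dual bases of $V$. A similitude multiplies this tensor and the form by the
same scalar, so the actions of $GO(V)$ and $\bb_n(m)$ commute.

Our aim is a new proof of the following theorem \cite[Theorem 1.2]{DH}.

\begin{thm}[Doty--Hu]\label{main}
Let $K$ be an infinite field with $\operatorname{char}K\neq2$. Then
\begin{enumerate}
\item[(a)] $\psi\bigl(KGO(V)\bigr)=\psi\bigl(KO(V)\bigr)
=\End_{\bb_n(m)}\bigl(V^{\otimes n}\bigr)$;
\item[(b)] $\varphi\bigl(\bb_n(m)\bigr)=\End_{KGO(V)}\bigl(V^{\otimes n}\bigr)
=\End_{KO(V)}\bigl(V^{\otimes n}\bigr)$, and $\varphi$ is injective when
$m\geq n$.
\end{enumerate}
\end{thm}

In characteristic zero the theorem goes back to Brauer \cite{B} and Weyl
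\cite{W}, and (a) follows from (b) by semisimplicity. In odd characteristic the
equalities in (b) are due to De Concini and Procesi \cite{DP}. Doty and Hu
derive (b) from a tilting theory for $O(V)$, a cellular basis of $\bb_n(m)$ and
Lusztig's canonical bases. Their proof of (a) rests on work of Oehms \cite{Oe}
and on Cliff's basis of the coordinate ring of $O(V)$ \cite{C}. That basis is
indexed by the tableaux of King and Welsh \cite{KW}. It is obtained by a long
straightening argument in characteristic zero, and is then transferred to
$\mathbb Z[1/2]$ and to odd characteristic. For the symplectic counterpart see
\cite{DDH,HX,Oe,T}.

The main simplification here is in part (a). We keep the reduction to a
statement about quadrics, which comes from \cite{B,W} and is used in
\cite{DH,Oe,T}, and we keep Cliff's idea of using bideterminants. However, we
work in an orthonormal basis, with a different set of tableaux. The orthogonal
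straightening rule then becomes one application of the Cauchy--Binet formula.
Linear independence is proved directly over the given field, by evaluating the
bideterminants on a single orthogonal matrix with Laurent polynomial entries.
The tableaux are not new: they describe branching along
$O_m\supset O_{m-1}\supset\cdots$ and appear in Proctor's work \cite{P1,P2}.
Our test matrix is a product of torus elements taken from this chain of
subgroups. It is modelled on the Gelfand--Tsetlin degenerations and branching
valuations studied in \cite{Ki,KM,M}.

For part (b) we cancel the leading term of an invariant against a product of
Gram determinants. These products are the ones used in \cite{DP}, and the
leading term approach to vector invariants is due to Richman \cite{R}, so we
claim no novelty for that method. In the multilinear case it reduces to one
identity of $2\times2$ matrices.

Apart from linear algebra, the only result used without proof is the
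Cartan--Dieudonn\'e theorem \cite[Theorem 3.20]{A}: \emph{every element of
$O(V)$ is a product of at most $\dim V$ reflections}.

The sections are arranged as follows. Section 2 reduces the theorem to an
algebraically closed field. Section 3 contains the spanning and independence
results for bideterminants. Parts (a) and (b) are proved in Sections 4 and 5,
which are independent of each other. In Section 6 we read off a basis of
$\Ker\varphi$.

\section{Reduction to an algebraically closed field}

Since the two actions commute, we have
\begin{gather*}
\psi\bigl(KO(V)\bigr)\subseteq\psi\bigl(KGO(V)\bigr)\subseteq
\End_{\bb_n(m)}\bigl(V^{\otimes n}\bigr),\\
\varphi\bigl(\bb_n(m)\bigr)\subseteq\End_{KGO(V)}\bigl(V^{\otimes n}\bigr)
\subseteq\End_{KO(V)}\bigl(V^{\otimes n}\bigr).
\end{gather*}
So only the group $O(V)$ needs to be considered. Let $\oK$ be an algebraic
closure of $K$, and put $\oV=\oK\otimes_KV$.

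\begin{lem}\label{descent}
The sets $\psi(O(V))$ and $\psi(O(\oV))$ have the same $\oK$-span.
\end{lem}

\begin{proof}
The span $A$ of the first set is an algebra. It is therefore enough to show
that $A$ contains $\psi(\sigma_y)$ for every reflection
$\sigma_y=\id-2(\,\cdot\,,y)y/(y,y)$, where $y\in\oV$ and $(y,y)\neq0$. Let
$\lambda$ be a linear form vanishing on $A$. The expression
\[
(y,y)\,\lambda\Bigl(\bigl((y,y)\id-2(\,\cdot\,,y)y\bigr)^{\otimes n}\Bigr)
\]
is a polynomial in $y$ which vanishes on $V$. As $K$ is infinite, it vanishes
on $\oV$. Hence $\lambda(\psi(\sigma_y))=0$.
\end{proof}

Images, kernels and centralizers commute with extension of scalars. By Lemma
\ref{descent}, it thus suffices to prove Theorem \ref{main} over $\oK$.
\emph{In Sections 3--5 we assume that $K$ is algebraically closed, and we fix
an orthonormal basis $v_1,\dots,v_m$ of $V$.} The group $O(V)$ then contains
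the permutation matrices and the \emph{sign changes}
$\operatorname{diag}(\pm1,\dots,\pm1)$. We also note that $SO(V)$ is an
irreducible variety, since it is the image of an open subset of $V^{2m}$ under
$(y_1,\dots,y_{2m})\mapsto\sigma_{y_1}\cdots\sigma_{y_{2m}}$.

\section{Bideterminants on the orthogonal group}

In this section we single out certain products of minors. We show first that
they span the polynomial ring modulo some quadrics, and then that they are
linearly independent on $O(V)$.

Let $X=(x_{ab})$ be an $m\times m$ matrix of indeterminates, let $P=K[x_{ab}]$,
and let $P_n$ be its component of degree $n$. We give $P$ a second grading,
called \emph{weight}, in which $x_{ab}$ has weight $2^a+2^b$. For sequences
$C,D$ of equal length in $[m]$, we write $[C|D]$ for the minor with rows $C$
and columns $D$, with $[\emptyset|\emptyset]=1$. Subsets are listed in
increasing order, and juxtaposition denotes concatenation. For $C\subseteq[m]$
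put $C(i)=|C\cap[i]|$.

\begin{dfn}
A \emph{tableau} is a sequence $T=(C_1,C_2,\dots)$ of subsets of $[m]$, its
columns, almost all of which are empty. It is \emph{standard} if
$C_j(i)\geq C_{j+1}(i)$ for all $i$ and $j$. It is \emph{orthogonal} if it is
standard and
\[
C_1(i)+C_2(i)\leq i\qquad\text{for all }i\in[m].
\]
If $S=(C_j)$ and $T=(D_j)$ satisfy $|C_j|=|D_j|$ for all $j$, their
\emph{bideterminant} is $[S|T]=\prod_j[C_j|D_j]$. It is called standard, or
orthogonal, if both $S$ and $T$ are so.
\end{dfn}

The first lemma is the spanning half of the classical straightening law
\cite{DRS,Me}. We include the usual proof.

\begin{lem}\label{GL}
Every product of minors is a linear combination of standard bideterminants of
the same degree and weight.
\end{lem}

\begin{proof}
Write the product as $\prod_j[C_j|D_j]$ with $|C_1|\geq|C_2|\geq\cdots$. There
are finitely many such products in each degree. We use downward induction,
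first on the sequence $(|C_1|,|C_2|,\dots)$ in lexicographic order, and then on
the integer
$N=\sum_jj\bigl(\sum_{c\in C_j}c+\sum_{d\in D_j}d\bigr)$.

Suppose the product is not standard. Transposing $X$ if necessary, we find
consecutive factors $[A|A'][B|B']$ with $A(i)<B(i)$ for some $i$. Put
$A_0=A\cap[i]$, $B_0=B\setminus[i]$ and
$U=(A\setminus A_0)\cup(B\setminus B_0)$, so that $|U|>|A|$. Consider
\[
\sum_R\varepsilon_R\,[A_0R\,|\,A']\,[(U\setminus R)B_0\,|\,B'],
\]
where $R$ runs over the subsets of $U$ of size $|A\setminus A_0|$, and
$\varepsilon_R$ is the sign of the arrangement $R(U\setminus R)$ of $U$. Expand
the two minors along the rows $R$ and $U\setminus R$, and then sum over $R$ by
Laplace's formula. The result is a signed sum of products
$[U|\,\cdot\,][A_0|\,\cdot\,][B_0|\,\cdot\,]$, and substituting any of these
for $[A|A'][B|B']$ increases the sequence of sizes. In the displayed sum, the
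term $R=A\setminus A_0$ is $\pm[A|A'][B|B']$. Every other nonzero term moves
some indices $\leq i$ to the earlier factor and equally many indices $>i$ to
the later one, which increases $N$. All the products involved have the same
degree and weight, so induction applies.
\end{proof}

Let $J$ be the ideal of $P$ generated by the entries of $X^tX$ and $XX^t$.

\begin{prop}\label{span}
The orthogonal bideterminants of degree $n$ span $P_n$ modulo $J$.
\end{prop}

\begin{proof}
We use downward induction on weight. By Lemma \ref{GL}, it suffices to show
that a standard bideterminant $[S|T]$ which is not orthogonal is congruent
modulo $J$ to a sum of terms of the same degree and larger weight. As $J$ is
stable under transposition, we may assume that the first two factors
$[A|A'][B|B']$ satisfy $A(i)+B(i)>i$ for some $i$. Put
\[
\Gamma=A\cap B\cap[i],\qquad k=|\Gamma|,\qquad
A_0=A\setminus\Gamma,\qquad B_0=B\setminus\Gamma .
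\]
Then
\begin{equation}\label{few}
\bigl|[i]\setminus(A\cup B)\bigr|=i-A(i)-B(i)+k<k.
\end{equation}

Let $Y$ and $Z$ be the submatrices of $X$ formed by the rows in $\Gamma$ and
the rows outside $\Gamma$. Since $Y^tY+Z^tZ=X^tX$, we have $Y^tY\equiv-Z^tZ$
modulo $J$. Taking $k\times k$ minors and using the Cauchy--Binet formula gives
\[
[\Gamma|E]\,[\Gamma|F]\equiv(-1)^k\sum_R[R|E]\,[R|F]
\qquad(|E|=|F|=k),
\]
where $R$ runs over the $k$-subsets of $[m]\setminus\Gamma$. Laplace expansion
along the first $k$ rows of each factor now yields
\[
[\Gamma A_0|A']\,[\Gamma B_0|B']\equiv(-1)^k\sum_R[RA_0|A']\,[RB_0|B'].
\]
The left side is $\pm[A|A'][B|B']$. A term on the right vanishes unless $R$ is
disjoint from $A\cup B$. In that case \eqref{few} shows that $R$ contains an
index greater than $i$. Thus
$\sum_{r\in R}2^r\geq2^{i+1}>\sum_{c\in\Gamma}2^c$, and the term has larger
weight.
\end{proof}

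We turn to linear independence. Let $V_i$ be the span of $v_1,\dots,v_i$. For
$C\subseteq[m]$, let $v_C\in\Lambda^{|C|}V$ be the wedge product of the $v_c$
with $c\in C$, in increasing order. The form on $V$ induces an invariant form
on each $\Lambda^aV$, given by Gram determinants, and $[C|D](g)=(v_C,gv_D)$ for
every matrix $g$.

A basis $z_{i,1},\dots,z_{i,i}$ of $V_i$ is called \emph{split} if
$(z_{i,a},z_{i,b})=\delta_{a+b,i+1}$. Such bases exist because $K$ is
algebraically closed. Given one, we put
$\omega_{i,a}=z_{i,1}\wedge\cdots\wedge z_{i,a}$, and $\omega_{i,0}=1$. The
\emph{top coefficient} of a vector in $\Lambda^aV_i$ is its coefficient at
$\omega_{i,a}$ in the basis of wedge products of the $z_{i,b}$.

\begin{lem}\label{generic}
Split bases of $V_1,\dots,V_m$ can be chosen so that, whenever
$0\leq a<i\leq m$, the vectors $\omega_{i-1,a}\in\Lambda^aV_i$ and
$\omega_{i-1,a}\wedge v_i\in\Lambda^{a+1}V_i$ have nonzero top coefficient.
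\end{lem}

\begin{proof}
Suppose the basis of $V_{i-1}$ has been chosen, and take any split basis of
$V_i$. Let $\xi\in\Lambda^bV_i$ be one of the vectors in the statement. The
$O(V_i)$-module $\Lambda^bV_i$ is irreducible, because the sign changes act on
the $v_C$ by distinct characters and the permutation matrices permute the lines
$Kv_C$ transitively. The reflection in $v_i$ sends $\xi$ to $\pm\xi$. Hence the
$SO(V_i)$-orbit of $\xi$ already spans $\Lambda^bV_i$, and the top coefficient
of $h\xi$ is a nonzero regular function of $h\in SO(V_i)$. Since $SO(V_i)$ is
irreducible, some $h$ makes these finitely many functions all nonzero. Replace
the basis of $V_i$ by its image under $h^{-1}$.
\end{proof}

Fix such bases. Let $L$ be the ring of Laurent polynomials over $K$ in
indeterminates $s_{i,a}$ and $t_{i,a}$, where $i\in[m]$ and $1\leq a\leq i/2$.
Order its monomials lexicographically, in such a way that
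$s_{i,1}>s_{i,2}>\cdots>1$ and $t_{i,1}>t_{i,2}>\cdots>1$ for each $i$. For a
$K$-vector space $W$, every nonzero element of $L\otimes W$ has a leading term
$\mu\otimes w$, where $\mu$ is the largest monomial occurring. Leading terms
multiply under any bilinear map, provided that their product is nonzero. For
$C\subseteq[m]$ put
\[
r_i(C)=\min\{C(i),\,i-C(i)\},\qquad
t^C=\prod_{i=1}^m\prod_{a=1}^{r_i(C)}t_{i,a},
\]
and define $s^C$ in the same way.

\begin{lem}\label{test}
There is an orthogonal matrix $M$ with entries in $L$ such that every minor
$[C|D](M)$ is nonzero and has leading monomial $s^Ct^D$.
\end{lem}

\begin{proof}
Let $g_i$ fix $v_{i+1},\dots,v_m$ and multiply $z_{i,1},\dots,z_{i,i}$,
respectively, by
\[
t_{i,1},\ t_{i,2},\ \dots,\ t_{i,2}^{-1},\ t_{i,1}^{-1},
\]
with middle entry $1$ if $i$ is odd. Then $g_i$ is orthogonal over $L$. The
displayed monomials decrease strictly. So the largest eigenvalue of $g_i$ on
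$\Lambda^aV_i$ is the product of the first $a$ of them, namely
$t_{i,1}\cdots t_{i,\min(a,i-a)}$, and it occurs only on $\omega_{i,a}$. Since
$g_1,\dots,g_{i-1}$ fix $v_i$, we have
\[
g_i\cdots g_1v_{C\cap[i]}
=g_i\Bigl(\bigl(g_{i-1}\cdots g_1v_{C\cap[i-1]}\bigr)\wedge v_{C\cap\{i\}}\Bigr).
\]
By Lemma \ref{generic} and induction on $i$, the leading term of this vector is
a nonzero scalar multiple of
$\bigl(\prod_{j\leq i}\prod_{a\leq r_j(C)}t_{j,a}\bigr)\otimes\omega_{i,C(i)}$.
In particular, if $g(t)=g_m\cdots g_1$, then the leading term of $g(t)v_C$ is a
nonzero scalar multiple of $t^C\otimes\omega_{m,|C|}$.

Let $\kappa\in O(V)$ send $z_{m,a}$ to $z_{m,m+1-a}$ for all $a$. Then
$(\omega_{m,a},\kappa\omega_{m,a})=1$. Put $M=g(s)^{-1}\kappa\,g(t)$. The minor
\[
[C|D](M)=\bigl(g(s)v_C,\ \kappa\,g(t)v_D\bigr)
\]
has leading monomial $s^Ct^D$.
\end{proof}

\begin{prop}\label{indep}
The orthogonal bideterminants are linearly independent as functions on $O(V)$.
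\end{prop}

\begin{proof}
The \emph{parity} of a tableau records, for each $i\in[m]$, the number of
columns containing $i$, modulo $2$. Under left and right multiplication by sign
changes, $[S|T]$ is an eigenvector whose character is given by the parities of
$S$ and $T$. Eigenspaces for distinct characters are independent. So it
suffices to consider a linear relation in which all the $S$ have one parity and
all the $T$ have one parity.

Giving the indeterminates of $L$ values in $K^\times$ turns $M$ into an element
of $O(V)$. As $K$ is infinite, the relation also holds among the Laurent
polynomials $[S|T](M)$. By Lemma \ref{test} their leading monomials are
$s^St^T$, where $t^T=\prod_jt^{C_j}$ for $T=(C_j)$, and likewise for $s^S$. It
remains to show that an orthogonal tableau $T$ is determined by $t^T$ and its
parity, for then these leading monomials are distinct.

Both $C_1(i)$ and $i-C_1(i)$ are at least $C_2(i)$. It follows that
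$C_j(i)\leq i/2$ for $j\geq2$, and that
\[
r_i(C_1)\geq r_i(C_2)\geq r_i(C_3)\geq\cdots,\qquad
r_i(C_j)=C_j(i)\quad(j\geq2).
\]
The exponent of $t_{i,a}$ in $t^T$ is the number of $j$ with $r_i(C_j)\geq a$.
Hence $t^T$ determines this weakly decreasing sequence for each $i$, and so
determines $C_2,C_3,\dots$. The parity then tells us which indices lie in
$C_1$.
\end{proof}

\section{Proof of part (a) in Theorem \ref{main}}

We now translate commutation with the Brauer algebra into quadratic equations,
and apply the two propositions of Section 3. Let $I$ be the ideal of $P$
generated by the quadrics
\begin{equation}\label{quadrics}
\delta_{cd}\,(XX^t)_{ab}-\delta_{ab}\,(X^tX)_{cd}\qquad(a,b,c,d\in[m]).
\end{equation}
They all vanish on $O(V)$.

\begin{lem}\label{ideal}
If $p\in P_n$ vanishes on $O(V)$, then $p\in I$.
\end{lem}

\begin{proof}
Put $\rho=(X^tX)_{11}$. Taking $c=d=1$ and then $a=b=1$ in \eqref{quadrics}, we
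see that $XX^t$ and $X^tX$ are both congruent modulo $I$ to $\rho$ times the
identity matrix. Hence $J\subseteq I+\rho P$. Proposition \ref{span} and
induction on $n$ give
\[
p\equiv\sum c_{S,T}\,\rho^{(n-\deg[S|T])/2}\,[S|T]\pmod I,\qquad c_{S,T}\in K,
\]
where the sum is over the orthogonal bideterminants of degree $n,n-2,\dots$.
Restrict to $O(V)$, where $p$ and $I$ vanish and $\rho=1$. By Proposition
\ref{indep}, every $c_{S,T}$ is zero.
\end{proof}

For a word $u=u_1\cdots u_n$ in the alphabet $[m]$, write
$v_u=v_{u_1}\otimes\cdots\otimes v_{u_n}$.

\begin{proof}[Proof of part \textup{(a)} in Theorem \ref{main}]
Let $f\in\End_{\bb_n(m)}(V^{\otimes n})$, and let $(f_{uw})$ be its matrix in
the basis $(v_u)$. Since $f$ commutes with $\BS_n$, the formula
\[
\tilde f(x_{u_1w_1}\cdots x_{u_nw_n})=f_{uw}
\]
gives a well-defined linear form $\tilde f$ on $P_n$, which determines $f$. If
$f=\psi(g)$, then $\tilde f$ is evaluation at $g$.

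For $n\geq2$, the $(u,w)$-entry of $f\circ\varphi(e_1)-\varphi(e_1)\circ f$ is
\[
\tilde f\Bigl(\bigl(\delta_{w_1w_2}(XX^t)_{u_1u_2}
-\delta_{u_1u_2}(X^tX)_{w_1w_2}\bigr)\,x_{u_3w_3}\cdots x_{u_nw_n}\Bigr).
\]
These entries are zero, so $\tilde f$ vanishes on $I\cap P_n$. The same holds
trivially for $n=1$. By Lemma \ref{ideal}, $\tilde f$ kills every element of
$P_n$ which is killed by all evaluations at points of $O(V)$. As $P_n$ is
finite-dimensional, $\tilde f$ is a linear combination of such evaluations.
That is, $f\in\psi(KO(V))$.
\end{proof}

\section{Proof of part (b) in Theorem \ref{main}}

The argument of this section treats the cases $m\geq n$ and $m<n$ together. As
in \eqref{action}, the bilinear form identifies $\End_{KO(V)}(V^{\otimes n})$
with the space of $O(V)$-invariant linear forms on $V^{\otimes2n}$. Under this
identification $\varphi(D)$ is the form $\prod_{\{a,b\}\in D}(y_a,y_b)$. We
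must show that these forms span the space.

We order words of equal length lexicographically. The \emph{first word} of a
nonzero linear form $f$ on $V^{\otimes2n}$ is the least $w$ with
$f(v_w)\neq0$. A word is \emph{even} if each letter occurs in it an even number
of times. It is a \emph{lattice word} if, for every $j$, each prefix contains
$j$ at least as often as $j+1$.

\begin{lem}\label{first}
The first word $w$ of a nonzero invariant form $f$ is an even lattice word.
\end{lem}

\begin{proof}
Invariance under sign changes shows that $w$ is even. Let $u$ be a prefix of
$w$ of length $k$, and let $j<m$. Suppose that $u$ contains $j$ exactly $a$
times and $j+1$ exactly $b$ times. The subspace
\[
Z=\bigl\{z\in V^{\otimes k}\bigm|f\bigl(z\otimes V^{\otimes(2n-k)}\bigr)=0\bigr\}
\]
is $O(V)$-stable. It contains $v_{u'}$ for all $u'<u$, but it does not contain
$v_u$.

For $s\in K$, let the following matrices act on the plane with basis
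$v_j,v_{j+1}$, and fix the other basis vectors:
\[
\alpha=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\s&1\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&-s\\s&1\end{pmatrix}.
\]
Then $\gamma\alpha=\beta\operatorname{diag}(1,1+s^2)$. The tensor
$\alpha v_u-v_u$ is a combination of tensors $v_{u'}$ with $u'<u$. If
$1+s^2\neq0$, then $\gamma$ is an element of $O(V)$ times a diagonal matrix, so
it sends each of these $v_{u'}$ into $Z$. Therefore
\[
(1+s^2)^b\,\beta v_u=\gamma\alpha v_u\equiv\gamma v_u\pmod Z.
\]
This holds for infinitely many $s$, so it is an identity of polynomials in $s$
with coefficients in $V^{\otimes k}/Z$. The polynomial $\beta v_u$ is nonzero,
since its constant term is $v_u$. Thus the left side has degree at least $2b$.
The right side has degree at most $a+b$, and so $b\leq a$.
\end{proof}

Let $w$ be an even lattice word of length $2n$, and let $p(k,j)$ be the
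position of the $k$th occurrence of $j$ in $w$. The letters occurring at least
$2k-1$ times are those occurring at least $2k$ times, and they form an initial
segment $[\ell_k]$. Define
\begin{equation}\label{gram}
G_w(y_1\otimes\cdots\otimes y_{2n})
=\prod_{k\geq1}\det\Bigl(\bigl(y_{p(2k-1,a)},\,y_{p(2k,b)}\bigr)\Bigr)_{a,b\in[\ell_k]}.
\end{equation}
Expanding the determinants shows that $G_w=\varphi(d_w)$, where $d_w$ is a
signed sum of Brauer diagrams which depends only on $w$.

\begin{prop}\label{basis}
The forms $G_w$, where $w$ runs over the even lattice words of length $2n$ in
the alphabet $[m]$, are a basis of the space of invariant forms on
$V^{\otimes2n}$.
\end{prop}

\begin{proof}
On $v_w$ every matrix in \eqref{gram} is an identity matrix, so $G_w(v_w)=1$.
Let $u<w$, and let $p(k,j)$ be the first position where $u$ and $w$ differ.
There $u$ has a letter $j'<j$. By the lattice property, $p(k,j')$ exists and
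precedes $p(k,j)$, so $u$ has the letter $j'$ in that position too. One of the
determinants therefore has two equal rows or two equal columns, and
$G_w(v_u)=0$.

Thus $G_w$ has first word $w$, and the $G_w$ are linearly independent. If
$f\neq0$ is invariant with first word $w$, then $G_w$ is defined by Lemma
\ref{first}. The invariant form $f-f(v_w)G_w$ is zero or has a later first
word. By downward induction, $f$ lies in the span of the $G_w$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)} in Theorem \ref{main}]
Since $G_w=\varphi(d_w)$, Proposition \ref{basis} shows that $\varphi$ maps
onto $\End_{KO(V)}(V^{\otimes n})$. Now let $m\geq n$. Given a diagram $D$,
label its edges $1,\dots,n$, and let $w$ be the word whose $a$th letter is the
label of the edge at vertex $a$. For any diagram $D'$, the form $\varphi(D')$
takes the value $1$ on $v_w$ if $D'=D$, and the value $0$ otherwise. Hence
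$\varphi$ is injective.
\end{proof}

\section{The annihilator of tensor space}

We return to an arbitrary infinite field $K$ with
$\operatorname{char}K\neq2$. Characteristic-free descriptions of $\Ker\varphi$
are given in \cite[Theorem 1.4]{DH} and \cite{BEG}. A basis of the same kind as
in \cite{DH} follows at once from Section 5.

\begin{cor}
The elements $d_w$, where $w$ runs over all even lattice words of length $2n$
in the positive integers, form a basis of $\bb_n(m)$. Those for which $w$
contains the letter $m+1$ form a basis of $\Ker\varphi$.
\end{cor}

\begin{proof}
We may extend scalars to $\oK$. The first assertion concerns only the vector
space spanned by the diagrams, so in proving it we may take $m=n$. Then
$\varphi$ is injective, all the words in question have their letters in $[m]$,
and Proposition \ref{basis} applies.

Now let $m$ be arbitrary. If $w$ contains $m+1$, then the first determinant in
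\eqref{gram} has size greater than $\dim V$, so $\varphi(d_w)=0$. By
Proposition \ref{basis}, the images of the remaining $d_w$ are linearly
independent.
\end{proof}

\end{document}
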